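\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\torus}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WB}{\mathrm{WB}}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gev}{G^\alpha_a}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sinc}{sinc}

\title{Optimal super convergence of ergodic averages\\ for quasiperiodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Yorke showed that a Birkhoff average weighted by a bump function converges faster than any power of $N$ along a smooth Diophantine quasiperiodic orbit. We determine how fast any method can converge. One weighted average, whose signed weights are computed from the observed values alone, attains the optimal exponent for every dimension $d$, every Diophantine exponent $\tau$, and every H\"older, Gevrey or analytic class. For analytic observables its error is $O(\exp(-cN^{1/\sigma}))$, where $\sigma=\max\{d,(d-1)(\tau+1)/d\}$. Thus the convergence is exponential on every Diophantine circle, and for $d\ge2$ small divisors do not affect the exponent until $\tau$ exceeds $d+1/(d-1)$. Beyond that point the best possible rate contains an additional logarithm, whose power we also find. The same average is nearly optimal for each individual Diophantine vector and each orbit length.
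\end{abstract}

\section{Introduction}

\textbf{Quasiperiodicity.} Let $\torus=\R^d/\Z^d$. We write $|k|$ for the maximum norm of a vector, $\|x\|$ for the distance from a real number to $\Z$, and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. A vector $\rho\in\R^d$ is \textbf{irrational} if $\|k\cdot\rho\|>0$ for all nonzero $k\in\Z^d$. A map $T:X\to X$ is \textbf{quasiperiodic} on $X_0\subseteq X$ if
\[
T(h(\theta))=h(\theta+\rho)
\]
for a homeomorphism $h:\torus\to X_0$ and an irrational \textbf{rotation vector} $\rho$. The image $\mu$ of Lebesgue measure under $h$ is the only invariant probability measure on $X_0$. Given a continuous $f:X_0\to\R$, put $F=f\circ h$. The problem is to compute $\int f\,d\mu=\int F$ from the numbers
\[
y_i=f(T^ix_0)=F(\theta_0+i\rho),\qquad 0\le i<N.
\]
Vector-valued functions are treated one coordinate at a time.

\textbf{Diophantine rotations.} For $\tau\ge d$ we write $\rho\in\DC(\tau)$ if, for some $\gamma>0$,
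\begin{equation}\label{eq:dc}
\|k\cdot\rho\|\ge\gamma|k|^{-\tau}\qquad\text{for all nonzero }k\in\Z^d.
\end{equation}
The numbers $\|k\cdot\rho\|$ are the \textbf{small divisors}. The Diophantine class $\beta$ of \cite{DY} corresponds to $\tau=d+\beta$.

\textbf{Smoothness.} For $s>0$, $C^s$ is the usual space on $\torus$, a H\"older space if $s$ is not an integer. For $0<\alpha\le1$ and $a>0$, the \textbf{Gevrey space} $\Gev$ consists of the real functions with
\[
\|F\|_{\Gev}=\sum_{k\in\Z^d}|\hat F(k)|\,e^{a|k|^\alpha}<\infty .
\]
A function is real analytic exactly when it lies in $G^1_a$ for some $a$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d,\tau,\gamma$, the function space and a bound for the norm of $F$.

\textbf{Weighted Birkhoff averages.} A $C^m$ \textbf{bump function} is a function $w\in C^m(\R)$ that vanishes off $[0,1]$ and has positive integral. Das and Yorke \cite{DY} considered
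\[
\WB_N(f)(x_0)=\sum_{i<N}w(i/N)\,y_i\Big/\sum_{i<N}w(i/N),
\]
an average suggested earlier by Laskar \cite{Las}. Their main theorem says that its error is $O(N^{-m})$ if $m>1$ and $F\in C^M$ with $M>d+m\tau$. For $C^\infty$ data this holds for every $m$, which they call super convergence. To reach the best possible rates we let the orbit choose the weights, and we allow them to be negative.

\textbf{Definition.} A \textbf{filter} of length $\ell$ is a real vector $p=(p_0,\dots,p_{\ell-1})$ with $\sum p_i=1$. We put $\|p\|_1=\sum|p_i|$, and pad filters with zeros when necessary. Let $N\ge2$ and $N_*=\lceil N/2\rceil$. For a filter of length $N_*$ set
\[
(py)_l=\sum_ip_i\,y_{i+l},\qquad \osc(p)=\max_{0\le l<N_*}|(py)_l-(py)_0| .
\]
For $1\le j\le N$ let $p^{(j)}$ be any minimizer of $\osc(p)$ subject to $\|p\|_1\le2^j$. Finding one is a linear program. Let $j_*$ be the first $j$ for which
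\[
\osc(p^{(j)})>4^{-j}N^{-\log N},
\]
and let $j_*=N$ if there is none. The \textbf{optimized Birkhoff average} and its error are
\[
\OB_N(f)(x_0)=\sum_ip^{(j_*)}_i\,y_i,\qquad
\Err_N=\sup_{x_0\in X_0}\Big|\OB_N(f)(x_0)-\int f\,d\mu\Big| .
\]
The average uses only $y_0,\dots,y_{N-1}$. It needs no information about $\rho$, $d$, $h$ or the smoothness of $f$. Its speed is governed by the exponents
\begin{equation}\label{eq:sigma}
\lambda=\frac{\tau+1-d}{d},\qquad \sigma=\max\{d,\ \tau-\alpha\lambda\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $T$ be quasiperiodic on $X_0$ with rotation vector $\rho\in\DC(\tau)$.
\begin{itemize}
\item[(a)] If $F\in C^s$ with $s>0$, then $\Err_N\le CN^{-s/\tau}$.
\item[(b)] If $F\in\Gev$ with $0<\alpha\le1$, then $\Err_N\le C\exp(-cN^{\alpha/\sigma})$.
\end{itemize}
\end{theorem}

For analytic $F$ the power of $N$ in (b) is
\[
\frac1\sigma=
\begin{cases}
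1&\text{if }d=1,\text{ for every }\tau,\\[2pt]
1/d&\text{if }d\ge2\text{ and }\tau\le d+\frac1{d-1},\\[4pt]
\dfrac{d}{(d-1)(\tau+1)}&\text{if }d\ge2\text{ and }\tau> d+\frac1{d-1}.
\end{cases}
\]
The reason for the gain over $1/\tau$ is that a limited number of very small divisors can be cancelled at little cost. Among the frequencies $|k|\le K$, what matters is roughly the $K^\alpha$-th smallest divisor.

\textbf{Can any method do better?} For $\mathcal F=C^s$ or $\Gev$ define the \textbf{optimal error}
\[
\E_N(\rho,\mathcal F)=\inf_{\Psi:\R^N\to\R}\ \sup_{\|F\|_{\mathcal F}\le1}
\Big|\Psi\big(F(0),F(\rho),\dots,F((N-1)\rho)\big)-\int F\Big| .
\]
The method $\Psi$ may be nonlinear and may depend on $\rho$ and $\mathcal F$.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $\tau\ge d$. Put $b=\lambda/\sigma$ if $\alpha=1$ and $\sigma>d$, and $b=0$ otherwise.
\begin{itemize}
\item[(a)] There is $\rho\in\DC(\tau)$ such that, for all $s,\alpha,a$, each of the following holds for infinitely many $N$:
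\[
\E_N(\rho,C^s)\ge cN^{-s/\tau},\qquad
\E_N(\rho,\Gev)\ge\exp\big(-CN^{\alpha/\sigma}(\log N)^b\big).
\]
\item[(b)] For every $\rho\in\DC(\tau)$ and $N\ge2$,
\[
\E_N(\rho,\Gev)\le C\exp\big(-cN^{\alpha/\sigma}(\log N)^b\big).
\]
\end{itemize}
\end{theorem}

So the optimal rate on $\DC(\tau)$ is determined up to constants in all cases, and no power of $N$ in Theorem \ref{thm:main} can be improved. When $b>0$, the method that gains the logarithm uses $\rho$. We do not prove that $\OB_N$ gains it.

\textbf{Individual rotations.} A particular $\rho$, at a particular time $N$, may allow far more accuracy than its Diophantine class suggests. The optimized average obtains essentially that accuracy from an orbit longer by a constant factor.

\begin{theorem}\label{thm:each}
\begin{itemize}
\item[(a)] For every irrational $\rho$, Diophantine or not, and all $N\ge2$ and $N'\ge12N$,
\[
\Err_{N'}\le C_{d,s}\,\E_N(\rho,C^s)\,\|F\|_{C^s}+3N^{-\log N}.
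\]
\item[(b)] Let $\rho\in\DC(\tau)$ and $F\in\Gev$. There is $C$ such that, whenever $\E_N(\rho,\Gev)\le e^{-D}$ with $D\ge C$, we have
\[
\Err_{N'}\le\exp\big(-D/(\log D)^C\big)\qquad\text{for all }N'\ge CN.
\]
\end{itemize}
\end{theorem}

For the original average we also obtain the exact smoothness threshold.

\begin{proposition}\label{prop:wb}
Let $m,M\ge1$ be integers and let $w$ be a $C^m$ bump function. The error of $\WB_N$ is $O(N^{-m})$, uniformly in $x_0$, for every $\rho\in\DC(\tau)$ and every $F\in C^M$ if and only if $M\ge m\tau$.
\end{proposition}

\textbf{Related methods.} Colzani, Gariboldi and Monguzzi \cite{CGM} relaxed the condition of Das and Yorke to $M>m\tau$. For smooth weights and Sobolev smoothness $s>\tau/2$ they obtained the error $N^{-s/\tau}\sqrt{\log N}$. Theorem \ref{thm:main}(a) and Proposition \ref{prop:wb} are refinements of those results for $C^s$ observables. For unweighted averages see \cite{KLM,TZZ}.

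The main advance here concerns Gevrey and analytic observables. Tong and Li \cite{TL1,TL2} proved stretched exponential convergence of $\WB_N$. In \cite{TL3} they study its optimal rates for almost every rotation, among nonnegative weighting functions. Nonnegative weights cannot improve on $\exp(-CN^{\alpha/\tau})$ over $\DC(\tau)$; see the first remark in Section \ref{sec:extremal}. Since $\sigma<\tau$ whenever $\tau>d$, Theorem \ref{thm:main}(b) has a better exponent than every such average, in every Diophantine class $\beta>0$.

Ruth and Bindel \cite{RB} proposed computing the weights of a Birkhoff average from the orbit, by least squares. The comparison of a fitted filter with an unknown good one, using the commutativity of convolution, comes from adaptive denoising; see Juditsky and Nemirovski \cite{JN}. In constructing filters we split a set of nodes into separated subsets and multiply interpolants, as Li \cite{Li} does for Fourier matrices. The lower bound adapts Beurling's sampling argument and Ingham's construction of multipliers, and the extremal vectors come from a theorem of Roy \cite{Roy1,Roy2}. Our results count orbit points only. Computing $\OB_N$ takes more arithmetic than computing $\WB_N$.

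\section{Applications of Theorem \ref{thm:main}}

\subsection{Example 1. Rotation vectors}

As in \cite{DY}, suppose that we can observe angles $\phi:X_0\to\torus$ of the form $\phi(h(\theta))=\theta+g(\theta)$, where $g:\torus\to\R^d$, together with their lifted increment
\[
\Delta\phi(h(\theta))=\rho+g(\theta+\rho)-g(\theta).
\]

\begin{corollary}
If $\rho\in\DC(\tau)$ and the coordinates of $g$ lie in $\Gev$, then
\[
|\OB_N(\Delta\phi)(x_0)-\rho|\le C\exp(-cN^{\alpha/\sigma}).
\]
In particular, if an orientation-preserving analytic circle diffeomorphism has a Diophantine rotation number, then $\OB_N$ computes it with error $O(e^{-cN})$.
\end{corollary}

\begin{proof}
The mean of $\Delta\phi\circ h$ is $\rho$, so Theorem \ref{thm:main}(b) applies. On the circle, $h$ is analytic by the Herman--Yoccoz theorem \cite{Yoc}. Take $\phi$ to be the identity and note that $\sigma=1$.
\end{proof}

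\subsection{Example 2. Fourier series of the embedding}

\begin{corollary}
Suppose that $X_0$ lies in a Euclidean space, that the coordinates of $h$ lie in $\Gev$, and that $\rho\in\DC(\tau)$. Let $x_i=h(i\rho)$. For each fixed $k$, the optimized average of the sequence $x_i\,e(-i\,k\cdot\rho)$ converges to $\hat h(k)$ with error $O(\exp(-cN^{\alpha/\sigma}))$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}(b) to the real and imaginary parts of the coordinates of $h(\theta)e(-k\cdot\theta)$.
\end{proof}

\section{A more general version of Theorem \ref{thm:main}}

For $K\ge1$ and $0<t\le1/4$ define
\begin{align*}
n(K,t)&=\#\{k\in\Z^d:\ 0<|k|\le K,\ \|k\cdot\rho\|\le t\},\\
J(K,t)&=\sum_{0<|k|\le K}\log^+\frac{t}{\|k\cdot\rho\|}=\int_0^tn(K,u)\,\frac{du}u .
\end{align*}
Given $\alpha$ and $a$, we say that $K$ is \textbf{resolved at time} $N$ if there is $t\in(0,1/4]$ such that, with $n=n(2K,t)$,
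\begin{equation}\label{eq:resolved}
6(n+1)\le Nt\qquad\text{and}\qquad 1+2n+J(K,t)\le aK^\alpha/4 .
\end{equation}

\begin{theorem}\label{thm:general}
\begin{itemize}
\item[(a)] Let $\rho$ be irrational, $N\ge24$ and $K\ge1$. If $n(2K,6/N)=0$, then
\[
\Err_N\le C_{d,s}K^{-s}\|F\|_{C^s}+3N^{-\log N}.
\]
\item[(b)] Let $\rho\in\DC(\tau)$ and $F\in\Gev$, and fix $K_1\ge1$. If $aK_0^\alpha\le N$ and every $K\in[K_1,K_0]$ is resolved at time $N$, then
\[
\Err_N\le Ce^{-aK_0^\alpha/4},
\]
where $C$ may also depend on $K_1$.
\end{itemize}
\end{theorem}

To deduce Theorem \ref{thm:main} we must count small divisors. The set
\[
\mathcal B(K,t)=\{(k,l)\in\Z^d\times\Z:\ |k|\le K,\ |k\cdot\rho-l|\le t\}
\]
has $n(K,t)+1$ elements. Its \textbf{rank} is the dimension of its linear span.

\begin{lemma}\label{lem:count}
Let $\rho\in\DC(\tau)$, let $n=n(K,t)\ge1$, and let $r$ be the rank of $\mathcal B(K,t)$. Then
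\begin{itemize}
\item[(i)] $n\le C(K^\tau t)^{r/(\tau+1)}$;
\item[(ii)] $n\le CK^dt$ if $r=d+1$;
\item[(iii)] $n(LK,Lt)\ge cL^rn$ if $L\ge1$ and $Lt\le1/4$.
\end{itemize}
Consequently, for all $K\ge1$ and $0<t\le1/4$,
\begin{equation}\label{eq:count}
n(K,t)+J(K,t)\le C\big(K^dt+(K^\tau t)^{d/(\tau+1)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the span of $\mathcal B(K,t)$ and $\Gamma=V\cap\Z^{d+1}$. Let $\mathcal C\subset V$ be the symmetric convex body given by $|k|\le K$ and $|k\cdot\rho-l|\le t$, and put $\mathcal V=\mathrm{vol}_r(\mathcal C)/\det\Gamma$. We use two classical inequalities \cite{GL}. That of van der Corput gives $\#(\Gamma\cap L\mathcal C)\ge2^{-r}L^r\mathcal V$. That of Blichfeldt, which applies because $\Gamma\cap\mathcal C$ spans $V$, gives $\#(\Gamma\cap\mathcal C)\le r!\,\mathcal V+r$. Also $\mathcal V\ge2^r/r!$, since $\mathcal C$ contains a lattice cross-polytope. Hence
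\begin{equation}\label{eq:volume}
c\,\mathcal V\le n\le C\,\mathcal V,
\end{equation}
and (iii) follows. If $r=d+1$ then $\mathcal V=2^{d+1}K^dt$, which gives (ii).

Let $\kappa=\min\{1,2\mathcal V^{-1/r}\}$. By Minkowski's theorem and the assumption $n\ge1$, the body $\kappa\mathcal C$ contains a nonzero point $(k,l)$ of $\Gamma$. Here $k\ne0$ because $t<1$. So \eqref{eq:dc} gives $\gamma(\kappa K)^{-\tau}\le\kappa t$, and therefore
\[
\mathcal V\le2^r\kappa^{-r}\le2^r(K^\tau t/\gamma)^{r/(\tau+1)} .
\]
This proves (i). Since $n\ge1$ forces $K^\tau t\ge\gamma$, (i) and (ii) give the bound for $n(K,t)$ in \eqref{eq:count}. Integrating it gives the bound for $J(K,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:general}]
We may assume that $N$ is large, since $\Err_N$ is bounded by \eqref{eq:trivial} below. By \eqref{eq:dc}, $n(2K,6/N)=0$ for $K=cN^{1/\tau}$. This gives (a).

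For (b), take $t=\eta K^{\alpha-\sigma}$ with $0<\eta\le1/4$. By \eqref{eq:sigma},
\[
K^dt\le\eta K^\alpha,\qquad K^\tau t\le\eta K^{\alpha(1+\lambda)}=\eta K^{\alpha(\tau+1)/d}.
\]
So \eqref{eq:count} gives $n(2K,t)+J(K,t)\le C\eta^{d/(\tau+1)}K^\alpha$. Fix $\eta$ small and then $K_1$ large. For $K\ge K_1$ the second condition in \eqref{eq:resolved} holds, and the first holds if $N\ge CK^\sigma$. Thus Theorem \ref{thm:general}(b) applies with $K_0=cN^{1/\sigma}$ for a small $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

We use the following form of the Hilbert inequality of Montgomery and Vaughan.

\begin{lemma}[\cite{MV}]\label{lem:mv}
Let $x_1,\dots,x_R\in\R$ satisfy $\|x_j-x_{j'}\|\ge t$ for $j\ne j'$. For all complex $z_j$,
\[
(\ell-t^{-1})\sum_j|z_j|^2\le\sum_{i=0}^{\ell-1}\Big|\sum_jz_je(ix_j)\Big|^2\le(\ell+t^{-1})\sum_j|z_j|^2 .
\]
\end{lemma}

Call a filter $q$ \textbf{exact to degree} $K$ if $\sum_iq_i\,e(i\,k\cdot\rho)=0$ for $0<|k|\le K$. Put
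\[
E(q)=\sup_\theta\Big|\sum_iq_iF(\theta+i\rho)-\int F\Big| .
\]
A filter exact to degree $K$ integrates trigonometric polynomials of degree at most $K$ without error. Jackson's theorem and the Fourier expansion of $F$ therefore give, respectively,
\begin{equation}\label{eq:exact}
E(q)\le C_{d,s}\|q\|_1K^{-s}\|F\|_{C^s},\qquad E(q)\le\|q\|_1e^{-aK^\alpha}\|F\|_{\Gev}.
\end{equation}

\begin{lemma}\label{lem:filter}
Let $\rho$ be irrational, $K\ge1$, $0<t\le1/4$ and $n=n(2K,t)$. There is a filter $q$, exact to degree $K$, of length at most $3(n+1)/t$, with $\|q\|_1\le2\cdot3^ne^{J(K,t)}$.
\end{lemma}

\begin{proof}
We construct $\sum q_ie(ix)$ as a product of polynomials in $e(x)$, each equal to $1$ at $x=0$. The norm of a polynomial will mean the sum of the moduli of its coefficients. It is submultiplicative.

Consider first the $k$ with $|k|\le K$ and $\|k\cdot\rho\|>t$. Join two of them by an edge if $\|(k-k')\cdot\rho\|\le t$. Each vertex has at most $n$ neighbours, so this graph has a proper colouring with $n+1$ colours. The points $k\cdot\rho$ of one colour, together with $0$, are $t$-separated modulo $1$. Let $\ell=\lceil2/t\rceil$. By Lemma \ref{lem:mv}, the matrix $(e(ix_j))_{j,\,0\le i<\ell}$ of these points has full row rank and smallest singular value at least $\sqrt{\ell/2}$. Hence some polynomial of degree less than $\ell$, with coefficient vector of Euclidean norm at most $\sqrt{2/\ell}$, equals $1$ at $0$ and vanishes on this colour class. Its degree is at most $2/t$ and its norm is at most $\sqrt2$.

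There remain at most $n$ nonzero vectors $k$, those with $\|k\cdot\rho\|\le t$. Let $\nu=\lfloor1/(2t)\rfloor\ge1/(4t)$, and for each of them use the factor
\[
\frac{e(\nu x)-e(\nu k\cdot\rho)}{1-e(\nu k\cdot\rho)} .
\]
Since $\nu\|k\cdot\rho\|\le1/2$, the denominator has modulus at least $4\nu\|k\cdot\rho\|$. So this factor has norm at most $2t/\|k\cdot\rho\|$.

The product of all the factors has degree at most $2(n+1)/t+n/(2t)$ and norm at most $2^{(n+1)/2}2^ne^{J(K,t)}$. Finally, replace its coefficients by their real parts. This preserves the required values, because the set of frequencies is symmetric under $k\mapsto-k$.
\end{proof}

\textbf{Comparison of filters.} For two filters of length $N_*$ we have $\sum_lq_l(py)_l=\sum_lp_l(qy)_l$. Hence
\begin{equation}\label{eq:commute}
|(py)_0-(qy)_0|\le\|q\|_1\osc(p)+\|p\|_1\osc(q).
\end{equation}
Put $\vartheta=N^{-\log N}$ and $Y_j=(p^{(j)}y)_0$. Let $E_j$ be the minimum of $E(q)$ over filters of length $N_*$ with $\|q\|_1\le2^j$. A minimizing $q$ has $\osc(q)\le2E_j$. So the definition of $p^{(j)}$ and \eqref{eq:commute} give
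\begin{equation}\label{eq:osc}
\osc(p^{(j)})\le2E_j,\qquad \Big|Y_j-\int F\Big|\le5\cdot2^jE_j .
\end{equation}
For $j<j_*$ we have $\osc(p^{(j+1)})\le\osc(p^{(j)})\le4^{-j}\vartheta$, so $|Y_{j+1}-Y_j|\le3\cdot2^{-j}\vartheta$ by \eqref{eq:commute}. Summing, we obtain
\begin{equation}\label{eq:oracle}
\Big|\OB_N(f)(x_0)-\int F\Big|\le5\cdot2^jE_j+6\cdot2^{-j}\vartheta\qquad(1\le j\le j_*).
\end{equation}
The choice $j=1$ is always allowed, and gives
\begin{equation}\label{eq:trivial}
\Err_N\le10E_1+3\vartheta\le20\max|F|+3\vartheta .
\end{equation}

\textbf{Part (a).} Lemma \ref{lem:filter} with $t=6/N$ and $n=0$ gives a filter of length at most $N/2$, exact to degree $K$, with $\|q\|_1\le2$. Apply \eqref{eq:exact} and \eqref{eq:trivial}.

\textbf{Part (b).} Let $A=\max\{1,\|F\|_{\Gev}\}$ and $j_0=\lfloor aK_0^\alpha/(4\log2)\rfloor\le N$. By \eqref{eq:trivial} we may assume that $j_0$, and hence $N$, is large. We claim that
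\begin{equation}\label{eq:claim}
E_j\le\min\{A8^{-j},\ 4^{-j}\vartheta/2\}\qquad(1\le j\le j_0).
\end{equation}
Suppose first that $2^j<2A/\vartheta$. The filter of part (a), with $K=cN^{1/\tau}$, gives
\[
E_j\le E_1\le2A\exp(-cN^{\alpha/\tau})\le\vartheta^3/(8A^2),
\]
which implies \eqref{eq:claim}. Suppose next that $2^j\ge2A/\vartheta$, and define $K$ by $e^{aK^\alpha/4}=2^j$. Then $K_1\le K\le K_0$, because $N$ is large and $j\le j_0$. So $K$ is resolved at time $N$. Lemma \ref{lem:filter} gives a filter of length at most $N/2$, exact to degree $K$, with $\|q\|_1\le2^j$. By \eqref{eq:exact}, $E_j\le A8^{-j}\le4^{-j}\vartheta/2$. This proves the claim.

By \eqref{eq:osc} and \eqref{eq:claim}, $j_*\ge j_0$ for every $x_0$. Now \eqref{eq:oracle} with $j=j_0$ gives $\Err_N\le C2^{-j_0}\le2Ce^{-aK_0^\alpha/4}$. \qed

\section{Optimality of Theorem \ref{thm:main}}

\subsection{Lower bounds for an arbitrary method}

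We begin with a standard fact of optimal recovery, due to Smolyak:
\begin{equation}\label{eq:dual}
\E_N(\rho,\mathcal F)=\sup\Big\{\int F:\ \|F\|_{\mathcal F}\le1,\ F(i\rho)=0\text{ for }0\le i<N\Big\},
\end{equation}
and there are real numbers $p_i$ such that
\begin{equation}\label{eq:linear}
\Big|\int F-\sum_{i<N}p_iF(i\rho)\Big|\le\E_N(\rho,\mathcal F)\,\|F\|_{\mathcal F}\qquad\text{for all }F\in\mathcal F.
\end{equation}
Indeed, $F$ and $-F$ in \eqref{eq:dual} give the same data, so $\E_N$ is at least the supremum. That supremum is the norm of the integral on the common kernel of the $N$ evaluations. A Hahn--Banach extension with the same norm differs from the integral by a linear combination of the evaluations. This proves both statements.

Two lower bounds follow at once. First, with $c=c(d,s)$,
\begin{equation}\label{eq:hole}
\E_N(\rho,C^s)\ge c|k|^{-s}\qquad\text{if }k\ne0\text{ and }\|k\cdot\rho\|\le1/(2N).
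\end{equation}
After changing the sign of $k$ if necessary, the points $i\,k\cdot\rho$ with $0\le i<N$ lie in $[0,1/2]$ modulo $1$. Fix a smooth periodic $\psi$ of mean $1$ that vanishes there. The function $\psi(k\cdot\theta)$ has mean $1$ and $C^s$ norm at most $C|k|^s$, which gives \eqref{eq:hole}. Second, for every $\rho$,
\begin{equation}\label{eq:dimension}
\E_N(\rho,\Gev)\ge\exp(-CN^{\alpha/d}).
\end{equation}
By counting dimensions, some real trigonometric polynomial $g$ of degree $K=\lceil N^{1/d}\rceil$ vanishes at the $N$ points and has $\int g^2=1$. The norm of $g^2$ is at most $(2K+1)^de^{a(2K)^\alpha}$, which gives \eqref{eq:dimension}.

The next lemma shows that a large cluster of small divisors obstructs every method. Put $\Lambda(K)=1$ if $\alpha<1$ and $\Lambda(K)=\log K$ if $\alpha=1$.

\begin{lemma}\label{lem:lower}
Let $\rho\in\DC(\tau)$. There is a constant $C_0$ with the following property. Let $K\ge2$, $0<|k_*|\le K$ and $t=\|k_*\cdot\rho\|\le1/4$. If an integer $n$ satisfies
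\begin{equation}\label{eq:hyp}
C_0\big(Nt+|k_*|K^{\alpha-1}\Lambda(K)\big)\le n\le n(K,t),
\end{equation}
then $\E_N(\rho,\Gev)\ge\exp\big(-C(K^\alpha+n\log K)\big)$.
\end{lemma}

\begin{proof}
Write $\E=\E_N(\rho,\Gev)$. We may assume that $\E\le1/2$ and that $k_*\cdot\rho\equiv t\pmod1$. Let $P(x)=\sum_{i<N}p_ie(ix)$, with $p_i$ from \eqref{eq:linear}. Testing \eqref{eq:linear} on $1$ and on the functions $\cos(2\pi k\cdot\theta+\varphi)$ gives
\begin{equation}\label{eq:samples}
P(0)\ge1/2,\qquad |P(k\cdot\rho)|\le\E\,e^{a|k|^\alpha}\quad(k\ne0).
\end{equation}

\emph{A multiplier.} Let $u=Kt/|k_*|\ge t$ and $I=\lceil\log_2(1/t)\rceil$. By \eqref{eq:dc}, $I\le C\log K$. With $\sinc x=(\sin x)/x$, define
\[
\chi(x)=\prod_{j=0}^{I}\Big(\sinc\frac{3x}{2^ju}\Big)^{m_j},\qquad m_j=\lceil a(2^{j+3}K)^\alpha\rceil .
\]
For real $x$ put $z(x)=\min\{|x|,1\}/u\le2^I$. Then
\begin{equation}\label{eq:mult}
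|\chi(x)|\exp\big(aK^\alpha(3+z(x))^\alpha\big)\le e^{a(4K)^\alpha}.
\end{equation}
If $z(x)<1$, this follows from $|\chi|\le1$. If $2^j\le z(x)<2^{j+1}$, then $|\chi(x)|\le3^{-m_j}$ and $3+z(x)\le2^{j+3}$, so the left side is at most $1$.

The function $\Phi=P\chi$ is entire, of exponential type at most
\[
S=2\pi N+\sum_{j=0}^I\frac{3m_j}{2^ju}\le2\pi N+\frac{CK^\alpha\Lambda(K)}{u}.
\]
By \eqref{eq:hyp}, $St\le n/12$ if $C_0$ is large. Since $\Phi$ tends to $0$ at infinity on $\R$, its modulus there has a maximum $H\ge\Phi(0)\ge1/2$, attained at some point $\xi$.

\emph{Nodes near the maximum.} Choose integers $l_0$ and $\nu$ with $|\xi-l_0-\nu t|\le t$ and $|\nu|t\le\|\xi\|$. Consider the $n(K,t)+1$ points
\[
x=l_0+\nu t+k\cdot\rho-l,\qquad(k,l)\in\mathcal B(K,t).
\]
They lie within $2t$ of $\xi$, and their mutual distances are at least $\gamma(2K)^{-\tau}$. Each is congruent modulo $1$ to $k'\cdot\rho$, where $k'=\nu k_*+k$. Since $\|\xi\|\le\min\{|x|,1\}+2u$,
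\[
|k'|\le K+K\|\xi\|/u\le K(3+z(x)).
\]
At most one of the points has $k'=0$. Choose $n$ of the others as nodes. By \eqref{eq:samples} and \eqref{eq:mult}, $|\Phi|\le\E e^{a(4K)^\alpha}$ at each node.

\emph{Interpolation.} Bernstein's inequality gives $|\Phi^{(n)}|\le S^nH$ on $\R$. So the Lagrange polynomial of $\Phi$ at the $n$ nodes differs from $\Phi$ at $\xi$ by at most
\[
\frac{(2tS)^n}{n!}\,H\le\Big(\frac{2eSt}{n}\Big)^nH\le\frac H2 .
\]
Each Lagrange basis polynomial has modulus at most $((2K)^\tau/\gamma)^{n-1}$ at $\xi$. Therefore
\[
\frac14\le\frac H2\le n\big((2K)^\tau/\gamma\big)^{n-1}e^{a(4K)^\alpha}\,\E .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(a)}\label{sec:extremal}

We need a vector with $d$ independent divisors that are simultaneously as small as \eqref{eq:dc} allows.

\begin{lemma}\label{lem:extremal}
For each $\tau\ge d$ there are $\rho\in\DC(\tau)$ and $C_1>0$ such that, for arbitrarily large $R$, there are linearly independent $(k_1,l_1),\dots,(k_d,l_d)\in\Z^{d+1}$ with
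\[
|k_j|\le R,\qquad|k_j\cdot\rho-l_j|\le C_1R^{-\tau}.
\]
\end{lemma}

\begin{proof}
We recall Roy's theorem. For nonzero $u\in\R^{d+1}$, let $L_j(z)$ be the logarithm of the $j$-th successive minimum, with respect to $\Z^{d+1}$, of the body $\{x:\|x\|_2\le1,\ |x\cdot u|\le e^{-z}\}$. A \emph{generalized system} is a continuous piecewise linear map $(P_1,\dots,P_{d+1})$ on a half-line $[z_0,\infty)$, $z_0\ge0$, with these properties:
\begin{itemize}
\item $0\le P_1\le\dots\le P_{d+1}$ and $\sum_jP_j(z)=z$.
\item On each interval of linearity, one block of consecutive components coincide and increase, and the others are constant.
\item At a break point where the block $\{i,\dots,i'\}$ is followed by the block $\{j,\dots,j'\}$ with $i<j'$, we have $P_i=\dots=P_{j'}$.
\end{itemize}
For every generalized system there is $u\ne0$ such that all $L_j-P_j$ are bounded \cite[Theorem 4.2 and Corollary 4.7]{Roy2}.

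If $\tau=d$, take $P_j(z)=z/(d+1)$ for all $j$. If $\tau>d$, put $v_i=(\tau+1-d)^i$ for $i\ge0$. Let $P_1=\dots=P_d=v_i$ on $[(d+1)v_i,(\tau+1)v_i]$, while $P_{d+1}$ increases from $v_i$ to $v_{i+1}$. Let $P_{d+1}=v_{i+1}$ on $[(\tau+1)v_i,(d+1)v_{i+1}]$, while $P_1=\dots=P_d$ increase from $v_i$ to $v_{i+1}$. In both cases we have a generalized system with $P_1(z)\ge z/(\tau+1)$ for all $z$, and $P_d(z)=z/(\tau+1)$ for arbitrarily large $z$.

Let $u$ be the corresponding vector. Every nonzero $x\in\Z^{d+1}$ satisfies
\[
\max\{\|x\|_2,\ e^z|x\cdot u|\}\ge ce^{z/(\tau+1)}\qquad(z\ge z_0).
\]
Taking $e^z=(C\|x\|_2)^{\tau+1}$ with $C$ large gives $|x\cdot u|\ge c\|x\|_2^{-\tau}$. Thus $u$ is proportional to $(\rho,-1)$ for some $\rho\in\DC(\tau)$. When $P_d(z)=z/(\tau+1)$, the first $d$ minima provide the required vectors, with $R=Ce^{z/(\tau+1)}$.
\end{proof}

Fix this $\rho$, allow the constants to depend on $C_1$, and let $R$ be large. For $N=\lfloor R^\tau/(2C_1)\rfloor$, \eqref{eq:hole} with $k=k_1$ gives $\E_N(\rho,C^s)\ge cN^{-s/\tau}$. If $\sigma=d$, the Gevrey bound is \eqref{eq:dimension}.

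Suppose then that $\sigma=\tau-\alpha\lambda>d$. This excludes $\alpha=d=1$, so $\alpha<d$. Let $k_*$ be the $k_j$ with the largest divisor, and call that divisor $t$. Then $\gamma R^{-\tau}\le t\le C_1R^{-\tau}$. With a large constant $B$ to be chosen, put
\[
L=\big\lceil(BR^\alpha\Lambda(R))^{1/(d-\alpha)}\big\rceil,\qquad K=dLR,\qquad n=\lceil L^{d-1}/(2d)\rceil .
\]
The $L^d$ vectors $(k,l)=\sum_j\nu_j(k_j,l_j)$ with integers $0\le\nu_j<L$ are distinct, and their values $k\cdot\rho-l$ lie in an interval of length $dLt$. Some subinterval of length $t$ contains at least $L^{d-1}/d$ of these values. Subtracting one of the corresponding vectors from each of them gives $n(K,t)+1\ge L^{d-1}/d$. Since $n(K,t)\ge1$, it follows that $n(K,t)\ge n$.

For $R$ large in terms of $B$,
\[
|k_*|K^{\alpha-1}\Lambda(K)\le CR^\alpha L^{\alpha-1}\Lambda(R)\le CL^{d-1}/B,
\]
with $C$ independent of $B$. Fix $B$ so that this is at most $n/(2C_0)$. Then \eqref{eq:hyp} holds for $N=\lfloor n/(2C_0t)\rfloor$. Writing $\asymp$ for equality up to constant factors, we have $L^d\asymp K^\alpha\Lambda(K)$ and
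\[
N\asymp L^{d-1}R^\tau\asymp K^\tau L^{-d\lambda}\asymp K^\sigma\Lambda(K)^{-\lambda}.
\]
Hence $K^\alpha\asymp N^{\alpha/\sigma}(\log N)^b$. Also $n\log K\le CK^\alpha(\log K)^2/L\le CK^\alpha$. So Lemma \ref{lem:lower} gives $\E_N(\rho,\Gev)\ge e^{-CK^\alpha}$, as required. \qed

\textbf{Remark (nonnegative weights).} For the same $\rho$, let $N=\lfloor R^\tau/(8C_1)\rfloor$. The function $e^{-a|k_1|^\alpha}\cos(2\pi k_1\cdot\theta)$ has norm $1$ and mean $0$, and is at least $e^{-aR^\alpha}/2$ at the first $N$ orbit points. Every average with nonnegative weights, however they are chosen, therefore has error at least $\exp(-CN^{\alpha/\tau})$ on it.

\textbf{Remark (a single observable).} The lower bounds do not depend on changing $F$ with $N$. Fix a method for each $N$, and a sufficiently sparse sequence $N_1<N_2<\cdots$. By \eqref{eq:dual} there are $F_j$ in the unit ball that vanish at the first $N_j$ orbit points and have means $\eta_j\ge\E_{N_j}/2$. Since $\E_N\to0$, sparseness gives $\eta_{j+1}\le\eta_j/2$. Let $F=\sum_j\pm2^{-j}F_j$. Its first $N_j$ values depend only on the signs before the $j$-th. Choose the $j$-th sign so that the error at time $N_j$ for the $j$-th partial sum is at least $2^{-j}\eta_j$. The later terms change the mean by at most $2^{-j}\eta_j/3$. So the error for $F$ at time $N_j$ is at least $2^{-j-2}\E_{N_j}$, and the $N_j$ may grow as fast as we please.

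\subsection{Proof of Theorem \ref{thm:sharp}(b)}

If $b=0$ this follows from Theorem \ref{thm:main}(b). So let $\alpha=1$ and $\sigma>d$. Then $d\ge2$ and $\sigma=\tau-\lambda=(d-1)(1+\lambda)$. We show that when the filter of Lemma \ref{lem:filter} is too long, $\rho$ is so close to a rational vector that the missing data can be found by analytic continuation.

Fix $0<\varepsilon<\min\{1/(2d),(\sigma-d)/4\}$. Let $B\ge1$ be a constant to be chosen, let $N$ be large in terms of $B$, and define the large number $K$ by $N=BK^\sigma(\log K)^{-\lambda}$. The constants $C,c$ below are independent of $B$. Put
\[
t=K^{1-\sigma-\varepsilon},\qquad n=n(2K,t),\qquad N'=3(n+1)/t .
\]
Then $K^dt\le K^{1-5\varepsilon}$ and $K^\tau t=K^{(\tau+1)/d-\varepsilon}$. By \eqref{eq:count} and Lemma \ref{lem:filter} there is a filter $q$ of length at most $N'$, exact to degree $K$, with $\|q\|_1=e^{o(K)}$.

Let $\|F\|_{G^1_a}\le1$ and $F(i\rho)=0$ for $0\le i<N$. We shall prove that
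\begin{equation}\label{eq:extend}
|F(i\rho)|\le e^{-K}\qquad(0\le i<N').
\end{equation}
Then \eqref{eq:exact} gives $|\int F|\le e^{o(K)}(e^{-K}+e^{-aK})$. Since $K\asymp N^{1/\sigma}(\log N)^{\lambda/\sigma}$ for fixed $B$, the theorem follows from \eqref{eq:dual}.

\emph{A rational approximation.} We may assume that $N'>N$, and then $n\ge K^{1-2\varepsilon}$. By Lemma \ref{lem:count}, rank $d+1$ for $\mathcal B(2K,t)$ would give $n\le CK^{1-5\varepsilon}$, and rank at most $d-1$ would give $n\le CK^{1-1/d}$. So the rank is $d$. The span is a hyperplane $\{k\cdot v=Ql\}$, where $(v,Q)\in\Z^{d+1}$ is primitive and $Q\ge0$. If $Q=0$, then \eqref{eq:volume} and $\det\Gamma\ge1$ give $n\le CK^{d-1}t$, which is again too small. Thus $Q\ge1$.

Put $\omega=\rho-v/Q$ and $\delta=|\omega|$. Project the hyperplane onto the $k$-coordinates. Its lattice becomes $\Gamma'=\{k\in\Z^d:k\cdot v\equiv0\bmod Q\}$, which has index $Q$. The body becomes $\{|k|\le2K,\ |k\cdot\omega|\le t\}$. So \eqref{eq:volume} gives $n\le CQ^{-1}K^{d-1}\min\{K,t/\delta\}$, and hence
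\begin{equation}\label{eq:Q}
Q\le CK^{d-1+2\varepsilon},\qquad N'\delta\le CK^{d-1}/Q .
\end{equation}
By Minkowski's theorem, $\Gamma'$ contains a nonzero $k$ with $|k|\le Q^{1/d}$. For this $k$ we have $\gamma Q^{-\tau/d}\le\|k\cdot\rho\|\le dQ^{1/d}\delta$, so $1/\delta\le CQ^{1+\lambda}$. Therefore $N<N'\le CK^{d-1}Q^\lambda$, which gives $Q\ge cB^{1/\lambda}K^{d-1}/\log K$. By \eqref{eq:Q},
\begin{equation}\label{eq:short}
N'\delta\le CB^{-1/\lambda}\log K .
\end{equation}

\emph{Continuation.} Fix an integer $0\le i<N'$. The function $\varphi(z)=F(iv/Q+z\omega)$ is holomorphic and bounded by $1$ in the strip $|\mathrm{Im}\,z|<Y$, where $Y=a/(2\pi d\delta)$. It equals $F(i'\rho)$ at each integer $i'\equiv i\pmod Q$. So it has at least $Z=\lfloor N/Q\rfloor$ zeros in $[0,N)$, and $Z\ge K^{1+\varepsilon}$ by \eqref{eq:Q} and the choice of $\varepsilon$.

For real $x$, the map $z\mapsto\tanh(\pi(z-x)/(4Y))$ sends the strip conformally onto the unit disc. Divide $\varphi$ by these Blaschke factors at $Z$ of its zeros. The quotient is still bounded by $1$. Since $\tanh x\le1-e^{-2x}$ for $x\ge0$,
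\[
|F(i\rho)|=|\varphi(i)|\le\Big(\tanh\frac{\pi N'}{4Y}\Big)^Z\le\exp\big(-Ze^{-\pi N'/(2Y)}\big).
\]
By \eqref{eq:short} we can fix $B$ so that $\pi N'/(2Y)\le\varepsilon\log K$. This proves \eqref{eq:extend}. \qed

\subsection{Proof of Theorem \ref{thm:each}}

\textbf{Part (a).} Let $R$ be the least norm of a nonzero $k$ with $\|k\cdot\rho\|\le1/(2N)$. By \eqref{eq:hole}, $\E_N(\rho,C^s)\ge cR^{-s}$. If $R\ge3$, apply Theorem \ref{thm:general}(a) at time $N'$ with $K=(R-1)/2$. This is allowed because $6/N'\le1/(2N)$. If $R<3$, use \eqref{eq:trivial}.

\textbf{Part (b).} By \eqref{eq:dimension}, $D\le CN^{\alpha/d}$. If $\alpha=d=1$, the result therefore follows from Theorem \ref{thm:main}(b). Assume that $\alpha<d$. Let $r_0\in\{1,2\}$ be the least integer greater than $\alpha$, and put $\kappa=4/(r_0-\alpha)$. We claim that there are constants $K_1$ and $B\ge1$ such that every $K\ge K_1$ with
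\begin{equation}\label{eq:KD}
K^\alpha(\log K)^{2\kappa+1}\le D
\end{equation}
is resolved at all times $N'\ge12BN$.

For large $K$, \eqref{eq:KD} implies $N\ge K^d$. Put
\[
m=K^\alpha/(\log K)^2,\qquad t=m/(BN),\qquad L=(\log K)^\kappa .
\]
Then $Lt\le1/4$. Suppose that $n(2K,t)\le m$. Then $J(K,t)\le m\log(K^\tau/\gamma)=o(K^\alpha)$ and $6(m+1)\le12BNt$. So \eqref{eq:resolved} holds at time $N'$.

It remains to exclude $n(2K,t)>m$. In that case the rank of $\mathcal B(2K,t)$ is at least $r_0$. For $\alpha<1$ this is clear. For $\alpha=1$, rank one would give $m\le CK^{\tau/(\tau+1)}$ by Lemma \ref{lem:count}(i), which is false for large $K$. Put $K'=2LK$. By Lemma \ref{lem:count}(iii),
\[
n(K',Lt)\ge n:=\lceil c_1L^{r_0}m\rceil
\]
for a constant $c_1>0$ independent of $B$. Among the vectors counted by $n(K',Lt)$, let $k_*$ have the largest divisor $t'$. Then $n(K',t')\ge n$, and
\[
Nt'\le\frac{Lm}{B},\qquad |k_*|K'^{\,\alpha-1}\Lambda(K')\le CL^\alpha m(\log K)^3=\frac{CL^{r_0}m}{\log K}.
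\]
If $B\ge2C_0/c_1$ and $K$ is large, Lemma \ref{lem:lower} applies with $K'$ and $t'$. It gives
\[
D\le C(K'^{\,\alpha}+n\log K')\le CK^\alpha(\log K)^{2\kappa},
\]
contradicting \eqref{eq:KD}. This proves the claim.

Let $K_0$ give equality in \eqref{eq:KD}. For large $D$ we have $aK_0^\alpha\le K_0^d\le N'$ and $K_0^\alpha\ge cD/(\log D)^{2\kappa+1}$. Theorem \ref{thm:general}(b) completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:wb}}

If $M<m\tau$, Theorem \ref{thm:sharp}(a) and the second remark in Section \ref{sec:extremal} give $\rho\in\DC(\tau)$ and $F\in C^M$ for which the error is not $O(N^{-m})$.

Let $M\ge m\tau$, let $N$ be large, and allow the constants to depend on $w$ and $m$. Put
\[
W(x)=\sum_iw(i/N)e(ix)\Big/\sum_iw(i/N),\qquad U(x)=(1-e(x))^mW(x).
\]
The coefficients of $W$ are $O(N^{-1})$. Those of $U$ are their $m$-th differences, so they are $O(N^{-m-1})$. The Fourier series of $F$ converges absolutely because $M\ge d$, and $\sum_k|k|^{2m\tau}|\hat F(k)|^2<\infty$. By the Cauchy--Schwarz inequality it suffices to show that
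\[
\sum_{k\ne0}|k|^{-2m\tau}|W(k\cdot\rho)|^2\le CN^{-2m}.
\]
We use the dual form of the upper bound in Lemma \ref{lem:mv}, namely
\[
\sum_j\Big|\sum_{i<\ell}v_ie(ix_j)\Big|^2\le(\ell+t^{-1})\sum_i|v_i|^2 .
\]
Let $K=N^{1/\tau}$. The points $k\cdot\rho$ with $|k|\le K$ are $c/N$-separated, and $|k|^{-m\tau}|W(k\cdot\rho)|\le C|U(k\cdot\rho)|$ by \eqref{eq:dc}. So these $k$ contribute at most $CN\cdot N\cdot N^{-2m-2}$. For $j\ge0$, the points with $2^jK<|k|\le2^{j+1}K$ are $c2^{-j\tau}/N$-separated. Over this range $\sum|W(k\cdot\rho)|^2\le C2^{j\tau}$, so it contributes at most $CN^{-2m}2^{j\tau(1-2m)}$. Summing over $j$ finishes the proof. \qed

\end{document}
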